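\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{qst}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Strictly singular 1-1 operators]{Orbits and invariant subspaces of strictly singular 1-1 operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} We sharpen a theorem of Androulakis and Enflo by showing
that a strictly singular 1-1 operator $T$ has orbits of every finite
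length, starting in any given infinite dimensional subspace, which
together form an almost monotone basic sequence on which $T$ decays as
fast as we please. Their span cannot in general be made invariant, even
in a super-reflexive space: we construct a strictly singular,
quasi-nilpotent operator without non-trivial invariant subspaces on a
super-reflexive Banach space. This answers their question in the negative.

\section{Introduction}

A bounded linear operator is {\em strictly singular} if it is bounded
below on no infinite dimensional subspace (all subspaces are closed).
Compact operators are strictly singular, and on complex Banach spaces
they have non-trivial invariant subspaces \cite{ArS}, \cite{L}. Read
\cite{R} found a strictly singular operator which has none, on a
non-reflexive space. The class matters for the Invariant Subspace
Problem because each operator on a complex hereditarily indecomposable
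(H.I.) space is a scalar plus a strictly singular operator \cite{GM},
and Ferenczi \cite{F} constructed a super-reflexive H.I. space.

Let $T$ be a strictly singular 1-1 operator on $X$, and let $Y$ be an
infinite dimensional subspace. Androulakis and Enflo \cite{AE} proved
that there is a subspace $Z$ such that $Z\cap Y$ is infinite
dimensional, $Z$ contains orbits $z,Tz,\ldots,T^nz$ of every finite
length, and $T|_Z$ is compact. They asked whether a quasi-nilpotent
operator with this property on a super-reflexive space must have a
non-trivial invariant subspace. (We quote the published theorem. The
arXiv version has $Z\subset Y$, which is impossible when
$Y\cap TY=\{0\}$. We read the question with the same correction.)

Our first result (Theorem \ref{orbits}) strengthens their theorem. The
normalized orbits can be made to form a single basic sequence with
constant $1+\varepsilon$, on which $T$ decays at any prescribed rate.
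Hence $T|_Z$ is nuclear, and $Z$ is invariant under an arbitrarily small
nuclear perturbation of $T$. Every operator on a separable complex space
has a rank one perturbation with an invariant subspace of infinite
dimension and codimension \cite{APTT}, \cite{PT}, \cite{T}, but in our
setting finite rank is not enough (Proposition \ref{rank}).

Our second and principal result (Theorem \ref{main}) is that there is a
strictly singular, 1-1, quasi-nilpotent operator without non-trivial
invariant subspaces on a super-reflexive complex Banach space. Thus the
question of \cite{AE} has a negative answer. For this operator no
subspace on which it is compact contains an infinite non-zero orbit.

An operator on Hilbert space without non-trivial invariant subspaces was
recently constructed by Claude (Anthropic) \cite{C}. Quasi-nilpotent
examples appear in \cite{B} and in work cited there, and examples on
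$L^p$, $1<p<\infty$, appear in \cite{MG}. None of these is strictly
singular, since on these spaces the square of a strictly singular
operator is compact \cite{Mi} and \cite{L} applies. From \cite{C}, as
presented in \cite{B} and \cite{MG}, we take the towers of nilpotent
matrices (Lemma \ref{step}) and the idea of choosing a polynomial
separately over each point of the Cantor set. There the choice is
arbitrary. Here it has to be smooth, and this is the purpose of Lemma
\ref{div} and Theorem \ref{key}. Our norm combines Rota's renorming
\cite{Ro} with a chain of strictly singular inclusions, as in \cite{R}.
The chain is obtained by interpolation between a dyadic Besov space and
$L^\infty$, so that the truncation arguments of capacity theory
\cite{Ma} apply to all its members at once.

Our space is not designed to be H.I., and we leave open the following

\begin{qst}
Is there a super-reflexive H.I. space carrying an operator without
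non-trivial invariant subspaces?
\end{qst}

\section{The main result on orbits}

In this section the scalars are real or complex.

\begin{Thm}\label{orbits}
Let $T$ be a strictly singular 1-1 operator on a Banach space $X$, let
$Y$ be an infinite dimensional subspace, and let
$\varepsilon,\varepsilon_1,\varepsilon_2,\ldots$ be positive. There are
non-zero $z_n\in Y$ such that the normalization $(e_m)$ of the sequence
\[
Tz_1,\ z_1,\quad T^2z_2,\ Tz_2,\ z_2,\quad T^3z_3,\ T^2z_3,\ Tz_3,\ z_3,\quad\ldots
\]
is basic with constant at most $1+\varepsilon$, and
$\|Te_m\|\le\varepsilon_m$ for all $m$.
\end{Thm}

Let $Z$ be the closed span of $(e_m)$, and extend the coordinate
functionals to $e_m^*\in X^*$ of norm at most $2(1+\varepsilon)$. If
$\sum\varepsilon_m<\infty$, then $T$ agrees on $Z$ with the nuclear
operator $\sum e_m^*\otimes Te_m$, which is within
$2(1+\varepsilon)\sum_{i>m}\varepsilon_i$ of an operator of rank at most
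$m$. This contains the theorem of \cite{AE}.

\begin{proof}[Proof of Theorem \ref{orbits}]
We use Corollary 2.5 of the arXiv version of \cite{AE}: for $n\in\N$,
$\eta>0$ and a finite codimensional subspace $F$, there is
$x\in Y\setminus\{0\}$ with
\begin{equation}\label{AEcor}
T^ix\in F\quad\text{and}\quad\|T^{i+1}x\|\le\eta\|T^ix\|\qquad(0\le i\le n).
\end{equation}
Call a finite list of independent vectors {\em good} if its
normalization $(e_i)$ has basis constant less than $1+\varepsilon$ and
$\|Te_i\|<\varepsilon_i$ for each $i$. Suppose that $z_1,\ldots,z_{n-1}$
give a good list $\mathcal L$. For $j=n+1,n,\ldots,0$ we find $u\in Y$
such that $\mathcal L,T^nu,\ldots,T^ju$ is good. The last $u$ will be $z_n$.

For $j=n+1$ take $u=0$. Suppose that $u$ gives a good list $\mathcal L'$
for $j+1$. By Mazur's lemma \cite[1.a]{LT} there are $b<1+\varepsilon$
and a finite codimensional $F$ such that $\mathcal L',f$ has basis
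constant at most $b$ for every unit vector $f\in F$. Take $x$ as in
(\ref{AEcor}), scaled so that $\|T^jx\|=\eta^{-1/2}$, and let
$\eta\to0$. Then $T^i(u+x)\to T^iu$ for $j<i\le n+1$, while
$\|T^j(u+x)\|\to\infty$. Also, the distance from the normalization of
$T^j(u+x)$ to the unit sphere of $F$ tends to $0$. By the principle of
small perturbations, $u+x$ gives a good list for $j$ when $\eta$ is small.
\end{proof}

The nuclear perturbation cannot be replaced by one of finite rank.

\begin{Prop}\label{rank}
There are a strictly singular 1-1 operator $T$ on a reflexive space and
an infinite dimensional subspace $Y$ with the following property. If
$T|_Z$ is compact and $TZ\subset Z+F$ with $\dim F<\infty$, then
$\dim(Z\cap Y)\le2\dim F$.
\end{Prop}

\begin{proof}
Let $Y_k=\ell_{2^{k+1}}$ for $k\ge0$, let $Y=Y_0$, and let
\[
X=\Big(\bigoplus_{k\text{ even}}Y_k\Big)_{\ell_2}\oplus\Big(\bigoplus_{k\text{ odd}}Y_k\Big)_{\ell_4}.
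\]
Let $T$ map $Y_k$ to $Y_{k+1}$ by the formal identity, multiplied by
$2^{-k}$ if $k$ is odd. H\"older's inequality gives
$\|Tx\|^2\le C\|x\|\,\|x\|_\infty$, where $\|x\|_\infty$ is the largest
modulus of a coordinate. Since no infinite dimensional reflexive space
embeds in $c_0$, $T$ is strictly singular.

Suppose that $G\subset Z\cap Y$ has finite dimension $m>2\dim F$. Since
$T^kG\subset Z+F+\cdots+T^{k-1}F$, the subspace $Z$ meets
$W=G+T^2G+\cdots+T^{2N-2}G$ in dimension at least $Nm-2N\dim F\ge N$.
Fix $k_0$. For large $N$, the vectors of $Z\cap W$ which vanish in the
first $k_0$ blocks form a space of dimension at least $N/2$. Give $W$
the Euclidean norm of the coordinates, and consider the trace of the
orthogonal projection onto this space. It shows that the space contains
a Euclidean unit vector $z$ with a block of Euclidean norm at least
$(2m)^{-1/2}$. The $\ell_p$ norms, $2\le p\le\infty$, are uniformly
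equivalent on $G$. Hence $\|z\|\le C$ and $\|Tz\|\ge c>0$, independently
of $k_0$. So $T|_Z$ is not compact.
\end{proof}

\section{The main result on invariant subspaces}

From now on the scalars are complex, and $C,c$ denote positive absolute
constants unless we say otherwise.

\begin{Thm}\label{main}
There is an infinite dimensional super-reflexive Banach space $X$ and a
strictly singular, 1-1, quasi-nilpotent operator on $X$ whose only
invariant subspaces are $\{0\}$ and $X$.
\end{Thm}

We deduce this from Theorem \ref{key}, whose statement requires some
definitions. Let $\Omega=\{0,1\}^\N$, with the uniform product measure
and with points $s=(s_1,s_2,\ldots)$. Let $\F_l$ be generated by
$s_1,\ldots,s_l$, and let $\E_l$ be the corresponding conditional
expectation. Put $\E=\E_0$ and $\E_{-1}=0$. Functions on $\Omega$ take
values in finite dimensional Hilbert spaces, whose norms we write as $|\cdot|$.

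\begin{Def}
For $f\in L^2$, $j\in\mathbb Z$ and $1/16\le\gamma\le1/8$ let
\begin{align*}
\|f\|_B&=\Big(\sum_{l\ge0}\big(2^{l/4}\|f-\E_{l-1}f\|_2\big)^{3/2}\Big)^{2/3},\\
K_j(f)&=\inf\big\{\max(1,2^{-j})\|a\|_B+\max(1,2^j)\|b\|_\infty:\ f=a+b\big\},\\
\|f\|_+&=K_0(f),\qquad
\|f\|_\gamma=\Big(\sum_{j\in\mathbb Z}2^{-2\gamma|j|}K_j(f)^2\Big)^{1/2}.
\end{align*}
\end{Def}

Each of these is a complete norm on the functions for which it is
finite, and $\|f\|_2\le\|f\|_+\le K_j(f)\le2^{|j|}\|f\|_+$.

\begin{Lem}\label{basic}
Let $\|\cdot\|$ be $K_j$ or $\|\cdot\|_\gamma$.
\begin{itemize}
\item[(a)] Let $V$ be a possibly non-linear map with $V0=0$ which is
$L$-Lipschitz for $\|\cdot\|_2$ and for $\|\cdot\|_\infty$, and which
preserves $\F_l$-measurability for all $l$. Then $\|Vf\|\le L\|f\|$ and
$\|Vf\|_B\le L\|f\|_B$.
\item[(b)] Multiplication by an $\F_n$-measurable function whose values
are contractions has norm at most $2^{n+1}$.
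\item[(c)] If $m$ is scalar and $\F_N$-measurable, and
$|\E_Nf|\le\Lambda$ wherever $m\ne0$, then
$\|mf\|\le4\|m\|_\infty\|f\|+2\Lambda\|m\|$.
\item[(d)] If $\|f\|_\gamma<\infty$, then $\|f-\E_Nf\|_+\to0$.
\item[(e)] If $\|f\|_\infty\le1$ and $\|f\|_B\le1$, then
$\|f\|_{1/16}\le C\|f\|_B^{1/16}$.
\end{itemize}
\end{Lem}

Part (a) applies to composition with a Lipschitz map vanishing at $0$.
It also applies to $\E_N$ and to averaging over coordinates, with $L=1$,
and to freezing $r$ coordinates, with $L=2^{r/2}$.

\begin{proof}
(a) The number $\|f-\E_lf\|_2$ is the distance from $f$ to the
$\F_l$-measurable functions. This gives the bound for $B$. For the
others write $V(a+b)=Va+(V(a+b)-Va)$.

(b) In the sum defining the $B$-norm the terms with $l>n$ do not
increase, and the others are at most $2^{l/4}\|f\|_2$.

(c) The linear map $f\mapsto m(f-\E_Nf)$ has norm at most
$2\|m\|_\infty$ on $B$ and on $L^\infty$. Let $\rho$ be the radial
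retraction onto the unit ball. If $M=\|m\|_\infty$ and $\Lambda$ are
non-zero, then $m\E_Nf=M\Lambda\,\rho(m/M)\rho(\E_Nf/\Lambda)$. Apply (a)
to the $\sqrt2$-Lipschitz map $(x,y)\mapsto\rho(x)\rho(y)$.

(d) Since $K_j(f)\le2^{\gamma|j|}\|f\|_\gamma$, we can write $f=a+b$ with
$a\in B$ and $\|b\|_\infty$ arbitrarily small. The norm $\|a-\E_Na\|_B$
is at most a constant times the tail $l>N$ of the series for $\|a\|_B$.

(e) Use $K_j(f)\le\|f\|_B$ for $j\ge0$, and
$K_j(f)\le\min(1,2^{|j|}\|f\|_B)$ for $j<0$.
\end{proof}

\begin{Def}
A {\em tower} consists of Hilbert spaces $H_0=\C$ and
$H_n=H_{n-1}\otimes\C^{D_n}$, where $D_n\ge3$, and of cyclic nilpotent
operators $t_n$ on $H_n$ with
\[
\sum_{n\ge1}8^{n+1}\|t_n-t_{n-1}\otimes I\|\le1.
\]
Put $d_n=\dim H_n$. We call the $D_n$ copies of $H_{n-1}$ in $H_n$ {\em
slots}. The coordinate maps onto the first and the last slot (the {\em
end slots}) are $\pi_n^0,\pi_n^1:H_n\to H_{n-1}$.

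A {\em field} is a sequence $\xi=(\xi_k)_{k\ge0}$ such that
$\xi_k\in L^2(\Omega;H_k)$ does not depend on $s_1,\ldots,s_k$, and
$\xi_{k-1}(s)=\pi_k^{s_k}\xi_k(s)$. The {\em field norms} are
\[
\|\xi\|_+=\Big(\sum_k16^{-k}\|\xi_k\|_+^2\Big)^{1/2},\qquad
\|\xi\|_\gamma=\Big(\sum_k4^{-(1+\gamma)k}\|\xi_k\|_\gamma^2\Big)^{1/2}.
\]
\end{Def}

These norms are complete. If $\gamma'<\gamma$, then
$\|\xi\|_+\le\|\xi\|_\gamma\le\|\xi\|_{\gamma'}$. Separating the terms
with $k+|j|>h$, we also get
\begin{equation}\label{interp}
\|\xi\|_\gamma\le2^{-(\gamma-\gamma')h}\|\xi\|_{\gamma'}+C(h)\|\xi\|_+\qquad(h\in\N).
\end{equation}

For an operator $R$ on $H_n$, let $\widehat R\xi$ be the field whose
$k$-th component is $(R\otimes I)\xi_k$ for $k\ge n$. The map
$R\mapsto\widehat R$ is a homomorphism, and
$\widehat{R\otimes I}=\widehat R$. Let $f\in L^2(\Omega;H_n)$ be
independent of $s_1,\ldots,s_n$. We write $J_nf$ for the field whose
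$n$-th component is $f$ and whose later components vanish outside the
end slots of the levels $n+1,n+2,\ldots$. Thus for $k>n$ the function
$(J_nf)_k$ is the direct sum of the $2^{k-n}$ functions obtained by
freezing $s_{n+1},\ldots,s_k$ in $f$. Clearly $\widehat RJ_nf=J_n(Rf)$.

Lemma \ref{basic} gives $\|(J_nf)_k\|\le2^{n+1}\|f\|$ for $k\le n$, and
$\|(J_nf)_k\|\le2^{(k-n)/2}\|f\|$ for $k>n$. The $k$-th component of
$\xi-J_n\xi_n$ is zero for $k\le n$, and is the image of $\xi_k$ under a
fixed orthogonal projection for $k>n$. Hence for each field norm, and
the corresponding norm of functions,
\begin{equation}\label{bounds}
\|\xi_n\|\le4^n\|\xi\|,\qquad\|J_nf\|\le2^{n+2}\|f\|,\qquad\|\widehat R\|\le8^{n+1}\|R\|.
\end{equation}
So for each field norm the $\widehat t_n$ are contractions, and they
converge in operator norm to a contraction $T$.

Put $\gamma_i=(1+2^{-i})/16$. Given numbers $c_i\ge1$, let $\X$ be the
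Banach space of fields with
\[
\|\xi\|_\X=\Big(\sum_{i\ge0}c_i^2\|T^i\xi\|_{\gamma_i}^2\Big)^{1/2}<\infty.
\]
For $\xi\in\X$ let $M_\xi$ be the closed span in $\X$ of
$\{T^i\xi:i\ge1\}$.

The next theorem says, roughly, that wherever $\xi$ is not too small in
the first slot and not too large anywhere, a polynomial in $T$ carries
it to a prescribed vector in the last slot.

\begin{Thm}\label{key}
There are a tower and numbers $c_i$, with $c_0=1$, $c_{i+1}\ge4^ic_i$
and $\sum_ic_i\|T^i\|\le2$ for each field norm, such that the following
holds. Let $n\ge1$, let $\|\xi\|_\X\le1$, and let $\Gamma\in\F_n$ be a
subset of $\{s_n=1\}$. For each $N>n$ let $\chi_N$ be a function of
$s_{n+1},\ldots,s_N$ with $0\le\chi_N\le1$ and $\|\chi_N\|_B\le2$. Assume
that, wherever $\chi_N\ne0$,
\begin{itemize}
\item[(a)] $|\pi_n^0\E_N\xi_n|\ge2/n$, and
\item[(b)] $|\E_N(T^i\xi)_k|\le2^i8^k/c_i$ for all $i\ge0$ and $k\ge n$.
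\end{itemize}
Then $\limsup_{N}\dist_\X(J_0(1_\Gamma\chi_N),M_\xi)\le2^{-n}$.
\end{Thm}

This is proved at the end of the paper. To derive Theorem \ref{main} we
also need two geometric facts. The first is a variant of a theorem of
Beauzamy \cite{Be}.

\begin{Lem}\label{uc}
The norm $\|\cdot\|_\gamma$ of functions is $2$-equivalent to a uniformly
convex norm whose modulus depends neither on $\gamma$ nor on the Hilbert
space of values.
\end{Lem}

\begin{proof}
Consider families of decompositions $f=a_j+b_j$, $j\in\mathbb Z$. Let
$\alpha$ and $\beta$ be the $\ell_2$ norms of the sequences
\[
2^{-\gamma|j|}\max(1,2^{-j})\|a_j\|_B\quad\text{and}\quad2^{-\gamma|j|}\max(1,2^{j})\|b_j\|_\infty .
\]
Let $p(f)$ be the infimum of $\max(\alpha,\beta)$. Then
$p(f)\le\|f\|_\gamma\le2p(f)$. Shifting a family to $(a_{j+1},b_{j+1})_j$
multiplies $\alpha$ by at most $2$, and $\beta$ by at most
$\kappa=2^{-1/16}$.

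Let $f,f'$ have families with $\alpha,\beta\le1$, and let
$p(f-f')\ge\varepsilon$. Choose $r$ with $2\kappa^r<\varepsilon$.
Shifting $r$ times shows that the difference of the two families has
$\alpha\ge2^{-r}\varepsilon$. Now $\alpha$ is the norm of a subspace of
the uniformly convex space $\ell_2(\ell_{3/2}(L^2))$. So the average of
the families has $\alpha\le1-\delta$ and $\beta\le1$, where
$\delta=\delta(\varepsilon)>0$. Take the convex combination of this
average and its shift, with weights $1-\delta$ and $\delta$. It has
$\alpha\le1-\delta^2$ and $\beta\le1-\delta(1-\kappa)$.
\end{proof}

\begin{Lem}\label{ss}
Let $H$ be finite dimensional. The norms $\|\cdot\|_{1/8}$ and
$\|\cdot\|_+$ are not equivalent on any infinite dimensional space of
$H$-valued functions.
\end{Lem}

\begin{proof}
Suppose that they are equivalent on $Z$. In this proof constants may
depend on $Z$ and $H$. Fix a large $\ell$. By Lemma \ref{basic}(d) there
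are $f_1,\ldots,f_\ell\in Z$ and $0=N_0<\cdots<N_\ell$ with
\[
\|f_i\|_+=1,\qquad\E_{N_{i-1}}f_i=0,\qquad\|f_i-\E_{N_i}f_i\|_+\le1/(8\ell).
\]
Let $f=\sum\pm f_i$ and $\Delta_i=\E_{N_i}-\E_{N_{i-1}}$. Then
$\|\Delta_if\|_+\ge3/4$. So if $f=a+b$ with $\|b\|_\infty\le1/8$, then
$\|\Delta_ia\|_B\ge1/2$ for all $i$. Summing a geometric series, we see that
\[
\|\Delta_ia\|_B^{3/2}\le C\sum_{N_{i-1}<l\le N_i}\big(2^{l/4}\|a-\E_{l-1}a\|_2\big)^{3/2}.
\]
Hence $\|a\|_B\ge c\ell^{2/3}$. Taking $2^j$ comparable to $\ell^{2/3}$,
we get $K_j(f)\ge c\ell^{2/3}$. Thus for every choice of signs
\begin{equation}\label{lower}
\|f\|_{1/8}\ge c\,\ell^{7/12}.
\end{equation}

On the other hand, $K_j(f_i)\le C2^{|j|/8}$. We use this with $2^j$
comparable to $\ell^{-1/2}$ and to $\ell^2$, and subtract the two
decompositions. This gives $f_i=a_i+g_i+b_i$ with
\[
\|a_i\|_B\le C\ell^{-7/16},\quad\|g_i\|_\infty\le C\ell^{1/16},\quad
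\|g_i\|_B\le C\ell^{1/4},\quad\|b_i\|_\infty\le C\ell^{-1}.
\]
Let $g=\sum\pm g_i$, with independent random signs, and let
$\Lambda=\ell^{9/16}\log\ell$. By Hoeffding's inequality, for almost
every $s$ the probability that $|g(s)|>\Lambda$ is at most
$P=C\exp(-c\log^2\ell)$. Put $g'=g-\Lambda\rho(g/\Lambda)$, where $\rho$
is the radial retraction. Then
$|g'(s)-g'(s')|\le2\sum_i|g_i(s)-g_i(s')|$, and the left side vanishes
unless $|g(s)|>\Lambda$ or $|g(s')|>\Lambda$.

For $l\ge0$, the number $2\|g'-\E_lg'\|_2^2$ is the mean of
$|g'(s)-g'(s')|^2$, where $s'$ agrees with $s$ in the first $l$
coordinates and is otherwise independent of it. So the average of
$\|g'-\E_lg'\|_2^2$ over the signs is at most
$8P(\sum_i\|g_i-\E_lg_i\|_2)^2$. The same bound clearly holds for
$l=-1$. By the inequalities of Jensen and Minkowski, some choice of
signs gives $\|g'\|_B\le(8P)^{1/2}\sum_i\|g_i\|_B\le1$. For these signs
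$\|f\|_+\le C\ell^{9/16}\log\ell$. Since $9/16<7/12$, this contradicts
(\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\X$ and $T$ from Theorem \ref{key}. The map
$\xi\mapsto((T^i\xi)_k)_{i,k}$ embeds $\X$ in a weighted $\ell_2$-sum of
the spaces of Lemma \ref{uc}. An $\ell_2$-sum of spaces with a common
modulus of uniform convexity is uniformly convex \cite{D}, so $\X$ is
super-reflexive. Also
$\|T^r\|_\X\le\sup_ic_i/c_{i+r}\le4^{-r(r-1)/2}$, so $T$ is
quasi-nilpotent on $\X$.

The terms with $i\ge i_0$ contribute at most $4^{-i_0}\|\xi\|_\X$ to
$\|T\xi\|_\X$. Applying (\ref{interp}) to the other terms, we obtain
\[
\|T\xi\|_\X\le\varepsilon\|\xi\|_\X+C(\varepsilon)\|\xi\|_+\qquad(\varepsilon>0).
\]
Suppose that $T$ is bounded below on a subspace $Z$. Then $\|\cdot\|_\X$
and $\|\cdot\|_+$ are equivalent on $Z$. The components with $k>n$
contribute at most $2^{-n/2}\|\xi\|_\X$ to $\|\xi\|_+$. By Lemma
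\ref{basic}(b), for large $n$ the norms $\|\xi\|_\X$, $\|\xi_n\|_+$ and
$\|\xi_n\|_{1/8}$ are therefore equivalent on $Z$. By Lemma \ref{ss},
$\dim Z<\infty$. Thus $T$ is strictly singular.

Since $\sum c_i\|T^i\|\le2$, Lemma \ref{basic}(e) and (\ref{bounds}) give
\begin{equation}\label{small}
\|J_0f\|_\X\le C\|f\|_B^{1/16}\quad\text{if }\|f\|_\infty\le1\text{ and }\|f\|_B\le1.
\end{equation}
In particular $\one=J_01$ belongs to $\X$. \medskip

\noindent{\bf Claim:} $\one\in M_\xi$ for every non-zero $\xi\in\X$. \medskip

The Claim implies that $T$ is 1-1, and that every non-zero invariant
subspace contains $X=M_\one$. The space $X$ is non-zero and carries a
1-1 quasi-nilpotent operator, so it is infinite dimensional. Hence
$T|_X$ is the required operator.

To prove the Claim, let $\|\xi\|_\X=1$. For $l\ge k$ the values of
$\E_l\xi_k$ are coordinate projections of $\E\xi_l$. So there is $k_0$
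with $x_0=\E\xi_{k_0}\ne0$. For $n>k_0$ put
\[
\varphi_n(s)=2^{1-n}\sum_{\sigma\in\{0,1\}^{n-1}}\xi_{k_0}(\sigma,0,s_{n+1},s_{n+2},\ldots).
\]
Then $\varphi_n$ is the image of $\pi_n^0\xi_n$ under a fixed linear
contraction. The maps $\xi_{k_0}\mapsto\varphi_n$ have norm at most
$\sqrt2$, by Lemma \ref{basic}(a), and they send an
$\F_{n-1}$-measurable function to its mean. So
$\|\varphi_n-x_0\|_+\to0$, by Lemma \ref{basic}(d). Let
\[
g_n=\frac{|\varphi_n-x_0|}{|x_0|}+\sum_{i\ge0}\sum_{k\ge n}2^{-i}8^{-k}c_i\,|(T^i\xi)_k|.
\]
This function does not depend on $s_1,\ldots,s_n$. By (\ref{bounds}) the
double sum has $\|\cdot\|_+$-norm at most $2^{2-n}$. So $g_n=a_n+b_n$,
where $a_n,b_n$ are real functions of $s_{n+1},s_{n+2},\ldots$ and
$\eta_n=\|a_n\|_B+\|b_n\|_\infty\to0$.

Let $n$ be so large that $\eta_n\le1/8$ and $|x_0|\ge4/n$. For $N>n$ put
\[
u=\min\big(1,(8|\E_Na_n|-1)_+\big),\qquad\chi_N=1-u.
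\]
Then $\|u\|_B\le8\eta_n\le1$. Wherever $\chi_N\ne0$ we have
$\E_Ng_n<1/2$, and this implies (a) and (b) of Theorem \ref{key}. Since
$\E_na_n$ is a constant of modulus at most $1/8$, we have
$u\le8|\E_Na_n-\E_na_n|$. Hence $\|u\|_2\le8\cdot2^{-n/4}\eta_n$. As $u$
is independent of $\F_n$, every $\Gamma\in\F_n$ of measure $|\Gamma|$ satisfies
\begin{equation}\label{cut}
\|1_\Gamma u\|_B\le C|\Gamma|^{1/2}\big(2^{n/4}\|u\|_2+\|u\|_B\big)\le C|\Gamma|^{1/2}\eta_n .
\end{equation}

Fix a large $m$. For $n>m$ let
$\Gamma_n=\{s_{m+1}=\cdots=s_{n-1}=0,\ s_n=1\}$. The function
$1-\sum_{m<n\le m'}1_{\Gamma_n}$ has $B$-norm at most
$C2^{m'/4}2^{(m-m')/2}$, which tends to $0$ as $m'\to\infty$. So
$\one=\sum_{n>m}J_01_{\Gamma_n}$ in $\X$, by (\ref{small}). Now Theorem
\ref{key}, (\ref{small}) and (\ref{cut}) give
\[
\dist_\X(\one,M_\xi)\le\sum_{n>m}\Big(2^{-n}+C\big(2^{(m-n)/2}\eta_n\big)^{1/16}\Big).
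\]
The right side tends to $0$ as $m\to\infty$, which proves the Claim.
\end{proof}

Two finite dimensional lemmas go into the proof of Theorem \ref{key}.
The first is the inductive step of \cite{C}; see \cite[Sections 3 and
4]{MG}. We include its proof. On $H\otimes\C^D$ let $P^0$ and $P^1$ be
the orthogonal projections onto the first and the last slot.

\begin{Lem}\label{step}
Let $t$ be a cyclic nilpotent contraction on a Hilbert space $H$ of
dimension $d$, and let $\tau>0$. There is $D\ge7d^4$ such that for every
$\varepsilon>0$ there is a cyclic nilpotent $S$ on $H\otimes\C^D$ with
$\|S-t\otimes I\|\le\varepsilon$ and the following properties.
\begin{itemize}
\item[(a)] $P^0S^{d^2}=0=S^{d^2}P^1$.
\item[(b)] For $A\in t^2\C[t]$ and $\sigma\in\{0,1\}$ there is
$A'\in S^2\C[S]$ with $\|A'-(A\otimes I)P^\sigma\|\le\tau\|A\|$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $0<\theta<1$. The Taylor polynomial $p_k$ of degree $d$ of
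$(1-\lambda^2)^{-1/k}$ tends to $1$ as $k\to\infty$, so its zeros tend to
infinity. Factor $(1-\lambda^2)p_k^k$ for a large $k$, and add factors
equal to $1$. We obtain $D\ge7d^4$ and numbers $u_1=-1$, $u_D=1$ and
$|u_j|\le\theta$ for $1<j<D$, such that
$\prod_j(1-u_j\lambda)\equiv1\pmod{\lambda^d}$.

Put $x=t\otimes I$ and $(yv)_j=u_jtv_j+\theta v_{j-1}$, where $v_0=0$.
Then $xy=yx$, and $\prod_j(y-u_jx)=0$ by triangularity. Expanding the
product and using $x^d=0$, we get $y^D=0$. Let $g$ be a cyclic vector of
$t$, placed in the first slot. Again by triangularity, the vectors
$g_{ij}=x^iy^jg$, $0\le i<d$, $0\le j<D$, form a basis. Define $R$ by
$Rg_{d-1,j}=yg_{0j}$ and $Rg_{ij}=0$ for $i<d-1$. Let $S=x+\varepsilon'R$,
where $\varepsilon'>0$ and $\varepsilon'\|R\|\le\min(\varepsilon,\theta)$.
Then $S$ is a weighted shift of the basis, so it is cyclic and
nilpotent, and $S^d=\varepsilon'y$. Part (a) follows from $P^0y=-xP^0$
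and $yP^1=xP^1$.

We have $\|y-x(P^1-P^0)\|\le2\theta$. So the operators
$W^0=(y^2-Sy)/2$ and $W^1=(y^2+Sy)/2$, which lie in $S^2\C[S]$, satisfy
$\|W^\sigma-x^2P^\sigma\|\le C\theta$. Write $A=t^2f(t)$, with $f$
depending linearly on $A$, and put $A'=f(S)W^\sigma$. The error in (b)
is at most $C(t)\theta\|A\|$, where $C(t)$ depends only on $t$. It
remains to take $\theta$ small at the outset.
\end{proof}

Let $\|V\|_\Lip$ be the sum of the supremum norm and the Lipschitz
constant of a map $V$.

\begin{Lem}\label{div}
Let $t$ be a cyclic nilpotent operator on $H$, and let $d=\dim H\ge r+r^2$.
Let $\mathcal C\subset H$ be a compact set disjoint from $\ran t^r$, and
let $z\in\ker t^r$. For every $\varepsilon>0$ there is a Lipschitz map
$\Psi:\mathcal C\to t^{d-r-r^2}\C[t]$ such that $e(w)=\Psi(w)w-z$
satisfies $\|e\|_\Lip\le\varepsilon$ on $\mathcal C$.
\end{Lem}

\begin{proof}
Using a cyclic vector, identify $H$ with the algebra $\mathcal R=\C[t]$,
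and write $w=\sum w_lt^l$. We prove the following for $j=0,\ldots,r$.

{\em Let $\mu\ge j^2$, and let $V:\mathcal C\to t^\mu\mathcal R$ be a
Lipschitz map which vanishes whenever $\max_{l<j}|w_l|$ is sufficiently
small. Then $V$ is a $\|\cdot\|_\Lip$-limit of maps $w\mapsto\Psi(w)w$,
with $\Psi:\mathcal C\to t^{\mu-j^2}\mathcal R$ Lipschitz.}

The lemma is the case $j=r$, $\mu=d-r$, $V=z$. For $j=0$ we have $V=0$.
Assume the statement for $j$. Let $\mu\ge(j+1)^2$, and let $V$ vanish
when $\max_{l\le j}|w_l|<\alpha$. Fix a Lipschitz function $\phi$ equal
to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and put
$\phi_\delta(w)=\phi(\max_{l<j}|w_l|/\delta)$. The inductive hypothesis
applies to $(1-\phi_\alpha)V$.

Write $w=w_-+t^jg$, where $w_-=\sum_{l<j}w_lt^l$. Wherever
$\phi_\alpha V\ne0$ we have $|w_j|\ge\alpha$, so $g$ is invertible.
Hence $\phi_\alpha V=t^{2j}g^2U$ for a Lipschitz map
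$U:\mathcal C\to t^{\mu-2j}\mathcal R$. Therefore
\[
\phi_\alpha V=U(t^jg-w_-)\,w+(1-\phi_\delta)Uw_-^2+\phi_\delta Uw_-^2 .
\]
The first term has the required form. The inductive hypothesis applies
to the second, with $\mu-2j$ in place of $\mu$, and
$\mu-2j-j^2\ge\mu-(j+1)^2$. The third has $\|\cdot\|_\Lip$-norm
$O(\delta)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
{\bf The construction.} Put $c_0=c_1=1$ and $\delta_0=1/2$. Suppose that
the levels up to $n$ and the numbers $c_0,\ldots,c_{d_n}$ have been
chosen. If $n\ge1$, choose $0<\delta_n\le\delta_{n-1}/2$ so small that
the requirements of Steps 1 and 3 below are met; they will involve only
the data already chosen. We also require that
\begin{equation}\label{transfer}
\|q(U)-q(U')\|\le2^{-n}\|q(t_n)\|
\end{equation}
whenever $\deg q<d_n$ and $U,U'$ are contractions with
$\|U-U'\|\le\delta_n$. This is possible because the coefficients of $q$
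depend linearly on $q(t_n)$.

Apply Lemma \ref{step} to $t_n$, with $\tau_{n+1}=64^{-n-1}\delta_n/2$, to
obtain $D_{n+1}$. Put $c_{i+1}=4^ic_i/\delta_n$ for $d_n\le i<d_{n+1}$.
Then take $t_{n+1}=S$, with $\varepsilon=\varepsilon_{n+1}$ so small that
$\varepsilon_{n+1}\le\tau_{n+1}$, that
$\varepsilon_{n+1}\le\varepsilon_n/16$ if $n\ge1$, and that
\[
4d_nd_{n+1}c_{d_{n+1}}8^{n+2}\varepsilon_{n+1}\le\delta_n .
\]
This defines a tower. For $i\ge d_n$ we have
$\|T^i\|\le d_n\|T-\widehat t_n\|\le2d_n8^{n+2}\varepsilon_{n+1}$. So for
all $n$ and each field norm
\begin{equation}\label{par}
\begin{gathered}
\sum_{k>n}64^k\tau_k\le\delta_n,\qquad\|T-\widehat t_n\|\le\delta_n,\\
\sum_{i\ge d_n}c_i\|T^i\|\le\delta_n,\qquad c_i/c_{i+1}\le4^{-i}\delta_n\quad(i\ge d_n).
\end{gathered}
\end{equation}
In particular $\sum_ic_i\|T^i\|\le2$.

Now fix $n\ge1$ and $\Gamma$. There are finitely many choices of
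$\Gamma$, so $\delta_n$ may be allowed to depend on it. Write $t,d,\delta,\chi$
for $t_n,d_n,\delta_n,\chi_N$. Put $r=d_{n-1}^2$ and $\nu=r+r^2$, so that
$d\ge2\nu+3$. The vector $z=(J_01_\Gamma)_n$ is constant and lies in the
last slot of $H_n$. The field to be approximated is
\[
v=J_0(1_\Gamma\chi)=J_n(\chi z).
\]

We shall choose a map $\Psi$, then an integer $h$, and finally $\delta$.
Constants $C_1$ depend only on the levels up to $n$ and on
$c_0,\ldots,c_d$. Constants $C_2$ may also depend on $\Psi$, and
constants $C_3$ on $\Psi$ and $h$. None of them depends on $\xi$, $N$,
$\chi$, $\delta$ or the later levels. We write $o(1)$ for quantities which
tend to $0$ as $N\to\infty$, with $\xi$ fixed.

\medskip\noindent{\bf Step 1: a multiplier.} Let
\[
\mathcal C=\{w\in H_n:\ |w|\le8^n+1,\ |\pi_n^0w|\ge1/n\}.
\]
By Lemma \ref{step}(a), Lemma \ref{div} applies to $\mathcal C$ and $z$.
It gives maps $\Psi$, with values in $t^{d-\nu}\C[t]$, and $e$. Extend
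both to bounded Lipschitz maps on $H_n$, increasing their norms by a
factor at most $C_1$.

Let $P$ be the orthogonal projection with kernel
$\ker t^{\nu+1}=\ran t^{d-\nu-1}$. Then $\pi_n^0P=\pi_n^0$ and
$\Psi(w)P=\Psi(w)$, and $P=\Theta t^{\nu+1}$ for some operator $\Theta$.
We require that $2^h\delta\le1$. By (\ref{bounds}) and (\ref{par}), for
$0\le j\le h$,
\[
K_j(P\xi_n)\le C_1K_j\big((T^{\nu+1}\xi)_n\big)+C_12^j\delta\le C_12^{\gamma_{\nu+1}j}.
\]
The same bound holds for $P\E_N\xi_n$. Taking $j=h$ and averaging over
the superfluous coordinates, we write $P\E_N\xi_n=a+b$, where $a,b$ are
functions of $s_{n+1},\ldots,s_N$ and
$\|a\|_B+2^h\|b\|_\infty\le C_12^{\gamma_{\nu+1}h}$. For $0\le j\le h$
we have $K_j(a)\le K_j(P\E_N\xi_n)+2^j\|b\|_\infty$, and for $j>h$ we
have $K_j(a)\le\|a\|_B$. Thus
\begin{equation}\label{ab}
\|b\|_\infty\le C_12^{-h/2},\qquad K_j(a)\le C_12^{\gamma_{\nu+1}\min(j,h)}\quad(j\ge0).
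\end{equation}
We take $h$ so large that $\|b\|_\infty\le1/n$. By hypotheses (a) and
(b), $a\in\mathcal C$ wherever $\chi\ne0$.

Let $G$ be a bounded Lipschitz map on $H_n$. We estimate $K_j(\chi G(a))$
by the supremum norm if $j<0$. If $j\ge0$ we use (\ref{ab}) and Lemma
\ref{basic}(a), applied to the pair $(\chi,a)$. Since
$\gamma_\nu>\gamma_{\nu+1}$, this gives
\begin{equation}\label{reg}
\|\chi G(a)\|_{\gamma_\nu}\le C_1\|G\|_\Lip,\qquad\|\chi G(a)\|_{1/16}\le C_12^h\|G\|_\Lip .
\end{equation}
Put
\[
A=\chi\Psi(a)=\sum_{l=2}^{d-2}m_lt^{l+1}.
\]
The $m_l$ are scalar functions of $s_{n+1},\ldots,s_N$ which vanish where
$\chi$ does, and
\begin{equation}\label{m}
\|m_l\|_\infty+\|m_l\|_{\gamma_\nu}\le C_2,\qquad\|m_l\|_{1/16}\le C_3.
\end{equation}
Moreover $t^\nu A=0$ and $Aa=\chi z+\chi e(a)$.

\medskip\noindent{\bf Step 2: a polynomial.} For $n\le k\le N$ let
$\Sigma_k$ be the set of strings $\sigma=(\sigma_{n+1},\ldots,\sigma_k)$ of
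zeros and ones. We define $A_{l,\sigma}\in t_k^2\C[t_k]$ for
$\sigma\in\Sigma_k$, starting with $A_{l,\emptyset}=t^l$. If $\sigma'$ is
$\sigma$ without its last entry, Lemma \ref{step}(b) provides
\[
A_{l,\sigma}=(A_{l,\sigma'}\otimes I)P^{\sigma_k}+Y_{l,\sigma},\qquad
\|Y_{l,\sigma}\|\le\tau_k\|A_{l,\sigma'}\|\le2\tau_k .
\]
Here we used that $\prod(1+\tau_k)\le2$. Let
\[
Q=\sum_l\sum_{\sigma\in\Sigma_N}m_l(\sigma)A_{l,\sigma}=q(t_N),\qquad\deg q<d_N.
\]
For $\sigma\in\Sigma_k$ let $m_l^\sigma$ be $m_l$ with
$s_{n+1},\ldots,s_k$ frozen at $\sigma$. For a function $m$ of
$s_{k+1},\ldots,s_N$ let $\diag m$ be the diagonal operator on
$\C^{D_{k+1}}\otimes\cdots\otimes\C^{D_N}$ which has the values of $m$ on
the products of end slots, and zeros elsewhere. Telescoping gives
\[
Q=\sum_l\Big(t^l\otimes\diag m_l+\sum_{k=n+1}^N\sum_{\sigma\in\Sigma_k}Y_{l,\sigma}\otimes\diag m_l^\sigma\Big).
\]
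Hence $\|Q\|\le C_2$. By (\ref{transfer}) at level $N$,
$\|q(T)-\widehat Q\|\le C_22^{-N}$ for each field norm. Also, for any
field $\eta$,
\begin{equation}\label{Q}
\widehat Q\eta=J_n\Big(\sum_lm_lt^l\eta_n\Big)
+\sum_{l,k,\sigma}J_k\big(m_l^\sigma Y_{l,\sigma}\eta_k\big)+\widehat Q(\eta-J_N\eta_N).
\end{equation}

Take $\eta=T^i\xi$ and a field norm for which $\|\eta\|<\infty$. The
function $\E_N\eta_k$ does not depend on $s_1,\ldots,s_k$. So hypothesis
(b) gives $|\E_N\eta_k|\le2^i8^k/c_i$ wherever $m_l^\sigma\ne0$. Put
\[
\Lambda=\|\eta\|+2^ic_i^{-1}\max_l\|m_l\|.
\]
By Lemma \ref{basic}(c) and (\ref{bounds}), the first term of (\ref{Q})
has norm at most $C_2\Lambda$. Since $\|m_l^\sigma\|\le2^{k/2}\|m_l\|$,
the second has norm at most
\[
C_2\sum_{k>n}2^k\cdot2^{k+2}\cdot2\tau_k\cdot8^k2^{k/2}\Lambda\le C_2\delta\Lambda .
\]
The third involves only the components $\eta_k$ with $k>N$, on which it
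acts by constant operators of norm at most $\|Q\|$. So its norm is at
most $C_2\|\eta\|$, and is $o(1)$.

Let $w=Tq(T)\xi\in M_\xi$. Since $T^iw=q(T)T^{i+1}\xi$, these estimates
and (\ref{m}) give
\begin{equation}\label{strong}
\|T^iw\|_{\gamma_{i+1}}\le C_2\quad(i<\nu),\qquad
\|T^iw\|_{\gamma_{i+1}}\le C_32^i/c_{i+1}\quad(i\ge0).
\end{equation}
Next use them for $\eta=\xi$ and the norm $\|\cdot\|_+$, noting that
$\|m_l\|_+\le\|m_l\|_\infty$. Together with
$\|T-\widehat t_n\|\le\delta$ they give
\begin{equation}\label{weak}
\|J_n(A\xi_n)\|_+\le C_2,\qquad\|w-J_n(A\xi_n)\|_+\le C_2\delta+o(1).
\end{equation}

\medskip\noindent{\bf Step 3: the choice of $\Psi$, $h$ and $\delta$.}
We have
\[
\|w-v\|_\X\le\sum_{i\ge0}c_i\|T^i(w-v)\|_{\gamma_i}.
\]
We make each of three parts of this sum at most $2^{-n-2}+o(1)$. Note
that $\|v\|_{1/16}\le C_1$, because $K_j(\chi)\le2$ for all $j$.

{\em The terms $i<\nu$.} Let $v'=J_n(Aa)$. By (\ref{reg}),
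$\|v'-v\|_{\gamma_\nu}\le C_1\|e\|_\Lip$. Choose $\Psi$ so that
$\|e\|_\Lip$ is small enough for $v'-v$ to contribute at most
$2^{-n-3}$. Since $AP=A$, we have
\[
A\xi_n-Aa=Ab+A(\xi_n-\E_N\xi_n).
\]
The last term has $\|\cdot\|_+$-norm $o(1)$, by Lemma \ref{basic}(c) and
(d). Thus (\ref{ab}), (\ref{strong}) and (\ref{weak}) give
\[
\|T^i(w-v')\|_{\gamma_{i+1}}\le C_2,\qquad
\|T^i(w-v')\|_+\le C_2(2^{-h/2}+\delta)+o(1).
\]
The first bound does not depend on $h$, and $\delta\le2^{-h}$. So by
(\ref{interp}) we can fix $h$ such that $w-v'$ contributes at most
$2^{-n-3}+o(1)$.

{\em The terms $\nu\le i<d$.} The operator $\widehat t_n^{\,\nu}$
annihilates both $J_n(A\xi_n)$ and $v$, and
$\|T^\nu-\widehat t_n^{\,\nu}\|\le\nu\delta$. So (\ref{strong}) and
(\ref{weak}) give
\[
\|T^i(w-v)\|_{\gamma_{i+1}}\le C_3,\qquad\|T^i(w-v)\|_+\le C_2\delta+o(1).
\]
By (\ref{interp}), these terms contribute at most $2^{-n-2}+o(1)$ if
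$\delta$ is small enough.

{\em The terms $i\ge d$.} By (\ref{strong}) and (\ref{par}) they
contribute at most
\[
\sum_{i\ge d}\Big(C_32^i\frac{c_i}{c_{i+1}}+C_1c_i\|T^i\|\Big)\le C_3\delta,
\]
which is at most $2^{-n-2}$ if $\delta$ is small enough.

All the requirements on $\delta=\delta_n$ depend only on the levels up to
$n$ and on $c_0,\ldots,c_{d_n}$, so the construction is well defined.
With these choices $\|w-v\|_\X\le2^{-n}+o(1)$, as required.
\end{proof}

\begin{thebibliography}{APTT}

\bibitem[AE]{AE} G.~Androulakis and P.~Enflo, {\em A property of strictly
singular one-to-one operators}, Ark. Mat. {\bf 41} (2003), 233--252;
arXiv:math/0112274.

\bibitem[APTT]{APTT} G.~Androulakis, A.~I.~Popov, A.~Tcaciuc and
V.~G.~Troitsky, {\em Almost invariant half-spaces of operators on Banach
spaces}, Integral Equations Operator Theory {\bf 65} (2009), 473--484.

\bibitem[ArS]{ArS} N.~Aronszajn and K.~T.~Smith, {\em Invariant subspaces
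of completely continuous operators}, Ann. of Math. {\bf 60} (1954), 345--350.

\bibitem[B]{B} C.~Badea, {\em Quasinilpotent and quasidiagonal operators
without invariant subspaces on real and complex Hilbert spaces},
arXiv:2612.11974.

\bibitem[Be]{Be} B.~Beauzamy, {\em Espaces d'interpolation r\'eels:
topologie et g\'eom\'etrie}, Lecture Notes in Math. 666, Springer, 1978.

\bibitem[C]{C} Claude (Anthropic), preprint on the invariant subspace
problem for Hilbert space, December 2026. Cited after \cite{B} and \cite{MG}.

\bibitem[D]{D} M.~M.~Day, {\em Some more uniformly convex spaces}, Bull.
Amer. Math. Soc. {\bf 47} (1941), 504--507.

\bibitem[F]{F} V.~Ferenczi, {\em A uniformly convex hereditarily
indecomposable Banach space}, Israel J. Math. {\bf 102} (1997), 199--225.

\bibitem[GM]{GM} W.~T.~Gowers and B.~Maurey, {\em The unconditional basic
sequence problem}, J. Amer. Math. Soc. {\bf 6} (1993), 851--874.

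\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach
Spaces I}, Springer, 1977.

\bibitem[L]{L} V.~I.~Lomonosov, {\em Invariant subspaces for the family of
operators which commute with a completely continuous operator}, Funct.
Anal. Appl. {\bf 7} (1973), 213--214.

\bibitem[MG]{MG} D.~Mathur and D.~Gupta, {\em Quasinilpotent
counterexamples to the invariant subspace problem on reflexive $L^p$
spaces}, arXiv:2612.12033.

\bibitem[Ma]{Ma} V.~G.~Maz'ya, {\em Sobolev Spaces}, Springer, 1985.

\bibitem[Mi]{Mi} V.~D.~Milman, {\em Operators of class $C_0$ and $C_0^*$},
Teor. Funktsii Funktsional. Anal. i Prilozhen. {\bf 10} (1970), 15--26.

\bibitem[PT]{PT} A.~I.~Popov and A.~Tcaciuc, {\em Every operator has
almost-invariant subspaces}, J. Funct. Anal. {\bf 265} (2013), 257--265.

\bibitem[R]{R} C.~J.~Read, {\em Strictly singular operators and the
invariant subspace problem}, Studia Math. {\bf 132} (1999), 203--226.

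\bibitem[Ro]{Ro} G.-C.~Rota, {\em On models for linear operators}, Comm.
Pure Appl. Math. {\bf 13} (1960), 469--472.

\bibitem[T]{T} A.~Tcaciuc, {\em The invariant subspace problem for rank-one
perturbations}, Duke Math. J. {\bf 168} (2019), 1539--1550.

\end{thebibliography}

\end{document}
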